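\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\brk}{\textnormal{Brk}}
\newcommand{\sgn}{\textnormal{sgn}}
\let\ul\underline

\title{Brauer's theorem in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a finite field or $\Z/p^k\Z$, and let $f_1,\ldots,f_s$ be forms over $R$ of bounded degree in $n$ variables. By theorems of Chevalley and Brauer, they have a primitive common zero when $n$ is large. We give a deterministic algorithm which finds one in time polynomial in $n$ and $\log|R|$, as soon as $n$ exceeds a fixed power of $2s$. Over large fields, such algorithms were known for quadratic and for diagonal equations. We then treat inhomogeneous equations over finite fields of characteristic larger than the degree. If their rank exceeds a fixed polynomial in $s$, an almost uniformly random solution can be generated in polynomial time.
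\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be either a finite field $\F_q$ of characteristic $p$ or the ring $\Z/p^k\Z$, and let $f_1,\ldots,f_s\in R[x_1,\ldots,x_n]$ be forms of positive degrees $\le d$. A vector in $R^n$ is \emph{primitive} if one of its coordinates is a unit. Chevalley \cite{Chev} proved that over $\F_q$ the forms have a primitive common zero whenever $n>ds$. Brauer \cite{Brauer} proved the existence of nontrivial $p$-adic zeros, and hence of primitive zeros modulo $p^k$, in a number of variables depending only on $d$ and $s$. Leep and Schmidt \cite{LS} and Wooley \cite{Wooley} showed that this number may be taken polynomial in $s$.

These proofs do not find the zero efficiently. Chevalley's is a counting argument. The inductions of \cite{LS,Wooley} remove one equation at a time and solve the remaining system repeatedly, so that following them directly takes time exponential in $s$. Papadimitriou \cite{Pap} introduced the search problem attached to Chevalley's theorem, and no efficient algorithm is known for $n$ close to $ds$. It is therefore natural to ask, with Ivanyos and Santha \cite{IS}, what can be done in polynomial time when the degree is fixed and $n$ is allowed to be a polynomial in $s$.

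Several cases have been settled. For quadratic systems over finite fields there are algorithms of Kipnis, Patarin and Goubin \cite{KPG} in characteristic two and of Huang and Bao \cite{HB} in odd characteristic. Over $\F_2$, Cohen and Tal \cite{CT} find in polynomial time a subspace of polynomial dimension on which a polynomial of bounded degree is constant. For higher degrees over arbitrary finite fields, the results known to us concern diagonal equations. Van de Woestijne \cite{vdW} solved a single one deterministically, and Ivanyos and Santha \cite{IS} solved systems of them in polynomially many variables.

Our main result answers the question for arbitrary forms of any fixed degree. Throughout, $d$ is fixed, polynomials are given by their lists of coefficients, the prime $p$ is part of the input, and $\F_q$ is presented by an irreducible polynomial over $\F_p$. \emph{Polynomial time} means time polynomial in the number of variables and in $\log|R|$, with exponent depending only on $d$.

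\begin{theorem}\label{thm:main}
Let $B_d=18^{d-1}(d!)^8$. There is a deterministic polynomial time algorithm which, given forms $f_1,\ldots,f_s$ over $R$ of positive degrees $\le d$ in $n\ge(2s)^{B_d}$ variables, finds a primitive common zero.
\end{theorem}

The number of variables does not depend on $q$, $p$ or $k$, and nothing is assumed about the singularities of the system. We call $x_1,\ldots,x_t\in R^n$ a \emph{frame} if their reductions are linearly independent over the residue field of $R$.

\begin{corollary}\label{cor:subspace}
There is a constant $C=C(d)$ with the following property. Given polynomials $f_1,\ldots,f_s$ over $R$ of degrees $\le d$ in $n\ge(2st)^C$ variables and a point $a\in R^n$, one can find in deterministic polynomial time a frame $x_1,\ldots,x_t$ such that
\[
f_i(a+u_1x_1+\ldots+u_tx_t)=f_i(a)
\]
identically in $u_1,\ldots,u_t$, for every $i$.
\end{corollary}

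Extra variables alone cannot help with inhomogeneous equations, since any instance of that NP-hard problem can be padded with unused variables. Here the number of variables must be replaced by a rank.

\begin{definition}
The \emph{Birch rank} $\brk(g)$ of a form $g$ over $\F_q$ is the codimension of the locus $\nabla g=0$ in affine space over $\overline{\F}_q$. It is infinite for a nonzero linear form. For a system $\ul f=(f_1,\ldots,f_s)$ of polynomials of positive degrees, $\brk(\ul f)$ is the least Birch rank of a nontrivial $\F_q$-linear combination of leading forms of $f_i$'s of equal degree.
\end{definition}

\begin{theorem}\label{thm:sample}
For any $d\ge2$ there are constants $A=A(d)$, $B=B(d)$ and a randomized polynomial time algorithm with the following property. Let $p>d$, let $0<\varepsilon\le1$, and let $\ul f$ be a system of $s$ polynomials over $\F_q$ of positive degrees $\le d$ with
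\[
\brk(\ul f)\ge A\left(s^B+\log(1/\varepsilon)\right).
\]
Then with probability at least $1/2$ the algorithm returns a point of $Z=\{x\in\F_q^n:\ul f(x)=0\}$. Conditionally on this, its output is within total variation distance $\varepsilon$ of the uniform distribution on $Z$.
\end{theorem}

For comparison, testing random points takes about $q^s$ trials. Theorem \ref{thm:sample} also yields genuine $p$-adic zeros, and an algorithmic form of the universality theorem of Kazhdan and Ziegler \cite{KZ}; see corollary \ref{cor:applications}.

We point out what is not proved here. The exponents are far from those of the existence theorems. The solution modulo $p^k$ found in theorem \ref{thm:main} need not lift to $\Z_p$. The Chinese remainder theorem extends theorem \ref{thm:main} to moduli of known factorization, but we obtain no algorithm for unfactored moduli, or for rational zeros of forms of odd degree.

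Theorems \ref{thm:main} and \ref{thm:sample} rest on two further results. The first is due to Ivanyos and Santha \cite{IS} when $R$ is a field. We adapt their method to $\Z/p^k\Z$, where the difficulty is to keep the number of variables independent of $k$.

\begin{theorem}\label{thm:diag}
Let $d\ge2$ and $m=(2s)^{16d^7}$. Given $a_1,\ldots,a_m\in R^s$, one can find in deterministic polynomial time a primitive $u\in R^m$ with $a_1u_1^d+\ldots+a_mu_m^d=0$.
\end{theorem}

The second reduces an arbitrary system of high rank to a random one. For a system $\ul f$ of degrees $d_1,\ldots,d_s$, let $\cP_t$ be the space of tuples $(P_1,\ldots,P_s)$ of polynomials over $\F_q$ in $t$ variables with $\deg P_i\le d_i$.

\begin{theorem}\label{thm:restrict}
Let $p>d\ge2$, let $\ul f$ have positive degrees $\le d$, and let $r\le\brk(\ul f)$ be an integer. Suppose that
\[
\eta:=q^{s(2t+1)^d}\left(\frac{d-1}{q}\right)^{r/2^{d-1}}\le\frac1{16}.
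\]
Let $T:\F_q^t\to\F_q^n$ be a uniformly random affine map, and fix $P\in\cP_t$.
\begin{enumerate}
\item The probability that $\ul f\circ T=P$ lies between $(1-\eta)/|\cP_t|$ and $(1+\eta)/|\cP_t|$.
\item If $P(y)=0$ then, conditionally on $\ul f\circ T=P$, the point $T(y)$ is within total variation distance $2\sqrt\eta$ of the uniform distribution on $Z$.
\end{enumerate}
\end{theorem}

The first part is a quantitative form of the equidistribution underlying \cite{KZ}. The second part says that the way in which we choose a zero of $\ul f\circ T$ has almost no effect on the distribution of the resulting zero of $\ul f$.

Section \ref{sec:deduction} derives the main theorems from these two statements. Section \ref{sec:prelim} contains what we need about power classes and exponential sums, and the last two sections prove theorems \ref{thm:diag} and \ref{thm:restrict}.

\section{Deduction of theorems \ref{thm:main} and \ref{thm:sample}}\label{sec:deduction}

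We take theorems \ref{thm:diag} and \ref{thm:restrict} for granted in this section, and begin with two remarks on frames. Given a frame of $j$ vectors, Gaussian elimination over the residue field finds $j$ coordinates on which they are independent, and any primitive vector vanishing in those coordinates extends the frame. Also, a combination of the vectors of a frame with a primitive coefficient vector is primitive.

The next proof is Brauer's diagonalization, applied to all the forms of top degree at once. The depth of the recursion is then $d$, regardless of $s$.

\begin{proof}[Proof of theorem \ref{thm:main}]
We use induction on $d$. For $d=1$ we have $n>s$, and we solve the linear system over $\F_q$, or over $\Q$ after lifting its coefficients to $\Z$. In the latter case we scale the solution to an integer vector with coprime coordinates.

Let $d\ge2$ and let $m$ be as in theorem \ref{thm:diag}. We construct a frame $x_1,\ldots,x_m$ such that, for every $j\le m$ and every form $f$ of the system,
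\begin{equation}\label{eq:diagonal}
f(u_1x_1+\ldots+u_jx_j)=
\begin{cases}
f(x_1)u_1^d+\ldots+f(x_j)u_j^d & \textnormal{if }\deg f=d,\\
0 & \textnormal{if }\deg f<d,
\end{cases}
\end{equation}
as polynomials in $u$. Suppose that $x_1,\ldots,x_{j-1}$ have been found. For $f$ of degree $e$, expand
\[
f(u_1x_1+\ldots+u_{j-1}x_{j-1}+u_jx)=\sum_{|\alpha|\le e}u_1^{\alpha_1}\cdots u_{j-1}^{\alpha_{j-1}}u_j^{e-|\alpha|}f_\alpha(x),
\]
where $f_\alpha$ is a form of degree $e-|\alpha|$. Then \eqref{eq:diagonal} holds with $x_j=x$ provided that $f_\alpha(x)=0$ whenever $0<e-|\alpha|<d$. Over all $f$, these are at most $sm^d$ equations of positive degrees $\le d-1$. We set $j-1$ coordinates equal to zero, to ensure that a primitive solution extends the frame. The inductive hypothesis then supplies $x_j$, because
\[
m+(2sm^d)^{B_{d-1}}\le 2(2s)^{17d^8B_{d-1}}\le(2s)^{B_d}\le n.
\]

Now apply theorem \ref{thm:diag} to the vectors $a_j=(f_1(x_j),\ldots,f_s(x_j))$. If $u$ is the resulting primitive vector, then $u_1x_1+\ldots+u_mx_m$ is a primitive common zero, by \eqref{eq:diagonal}.

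The algorithm makes $m\le n$ calls in degree $d-1$, each with at most $n$ forms in at most $n$ variables over the same ring. Everything else takes polynomial time, so the total time is polynomial.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:subspace}]
Having found $x_1,\ldots,x_{j-1}$, expand each polynomial $f_i(a+u_1x_1+\ldots+u_{j-1}x_{j-1}+u_jx)$ in the $u$'s. The coefficient of a monomial in which $u_j$ has exponent $e\ge1$ is a form of degree $e$ in $x$. There are at most $s(t+1)^d$ such forms. Theorem \ref{thm:main} finds a common zero extending the frame, provided that $n\ge t+(2s(t+1)^d)^{B_d}$.
\end{proof}

Next we solve random inhomogeneous systems. A subspace on which the polynomials are constant can be translated to one on which they are linear, at the price of solving a random system of lower degree. For quadratic equations this is the idea of the oil and vinegar method of \cite{KPG}.

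\begin{proposition}\label{prop:random}
There are a constant $E=E(d)$ and a deterministic polynomial time algorithm with the following property. Fix $d_1,\ldots,d_s\in[d]$, constants $b_1,\ldots,b_s\in\F_q$, and $t\ge(2s)^E$. Choose $P_1,\ldots,P_s$ independently, with $P_i$ uniform among the polynomials in $t$ variables of degree $\le d_i$ and constant term $b_i$. Then the algorithm finds a common zero of the $P_i$ with probability at least $3/4$.
\end{proposition}

\begin{proof}
For $d=1$ take $E=2$. The linear parts are independent with probability at least $1-q^{s-t}\ge3/4$.

Let $d\ge2$. Split the coordinates as $\F_q^t=V_0\oplus V_1$ with $\dim V_0=\lceil(2s^2)^C\rceil$, and condition on the restrictions of the $P_i$ to $V_0$. From these restrictions, corollary \ref{cor:subspace} computes independent vectors $x_1,\ldots,x_s\in V_0$ on whose span every $P_i$ is a constant polynomial. For $w\in V_1$ write
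\[
P_i(u_1x_1+\ldots+u_sx_s+w)=\sum_{|\alpha|\le d_i}u^\alpha P_{i,\alpha}(w).
\]
We have $P_{i,\alpha}=0$ for $|\alpha|=d_i$. The conditioning does not involve the monomials of $P_i$ which contain a coordinate of $V_1$. As the $x_j$ are independent, restriction maps the span of these monomials onto the space of polynomials in $(u,w)$ of degree $\le d_i$ which vanish identically at $w=0$. Therefore the $P_{i,\alpha}$ with $|\alpha|<d_i$ are independent, and each is uniform among the polynomials of degree $\le d_i-|\alpha|$ with a fixed constant term.

Let $e_i$ denote the $i$-th unit multi-index, and consider the equations
\begin{align*}
P_{i,\alpha}(w)&=\delta_{\alpha,e_i} &&\textnormal{for } d_i\ge2 \textnormal{ and } 1\le|\alpha|<d_i,\\
P_{i,0}(w)&=0 &&\textnormal{for } d_i=1.
\end{align*}
They form a random system of the kind in the statement, with at most $s(s+1)^d$ equations of degrees $\le d-1$. Choose $E(d)$ so large that $\dim V_1\ge(2s(s+1)^d)^{E(d-1)}$. By induction we find a solution $w$ with probability at least $3/4$. For this $w$, the polynomial $P_i(u_1x_1+\ldots+u_sx_s+w)$ equals $P_{i,0}(w)+u_i$ if $d_i\ge2$, and equals zero if $d_i=1$. It remains to set $u_i=-P_{i,0}(w)$.
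\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sample}]
Let $t=\lceil(2s)^E\rceil$. The algorithm chooses a random affine map $T:\F_q^t\to\F_q^n$ and runs proposition \ref{prop:random} on $P=\ul f\circ T$. If this produces a zero $y$, it returns $T(y)$.

Since $q\ge d+1$, we have
\begin{equation}\label{eq:kappa}
\frac{d-1}{q}\le q^{-\kappa},\qquad\textnormal{where }\kappa=1-\frac{\log(d-1)}{\log(d+1)}>0.
\end{equation}
So for suitable $A(d),B(d)$, theorem \ref{thm:restrict} applies with $\eta\le\varepsilon^2/16$. At least three quarters of the elements of $\cP_t$ are solved by proposition \ref{prop:random}. The success probability is thus at least $\frac34(1-\eta)\ge\frac12$. The zero $y$ is a function of $P$ alone. Hence the output distribution is a mixture of distributions each of which is within $2\sqrt\eta\le\varepsilon$ of uniform.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

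\subsection{Power classes}

Over $\Z/p^k\Z$, a direct imitation of the algorithm for fields meets vectors which are divisible by high powers of $p$, and dividing them out loses precision. We avoid this by computing exactly over $\Q$ with the values $u_i^d$, and extracting roots only at the end. Let $d\ge2$.

\begin{definition}
If $R=\F_q$, let $K=\F_q$, and call $z\in K^*$ a \emph{witness} for $w\in K^*$ if $w=z^d$. If $R=\Z/p^k\Z$, let $K=\Q$ and $\gamma=2v_p(d)+1$, and call $z\in K^*$ a \emph{witness} for $w\in K^*$ if $w/z^d\in1+p^\gamma\Z_p$. In both cases $H\subset K^*$ is the subgroup of elements which have a witness.
\end{definition}

Elements of $H$ are always stored together with a witness, and witnesses multiply. When $K=\Q$, Hensel's lemma shows that every $w\in H$ is a $d$-th power in $\Q_p$, and computes a root from the witness to any precision in polynomial time.

No deterministic polynomial time method is known for finding representatives of $K^*/H$. As in \cite{vdW,IS}, it is enough to represent the classes which are actually encountered. Put $h=2d^2$.

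\begin{lemma}\label{lem:classes}
One can maintain a list $c_1,\ldots,c_h\in K^*$, of bit size $O_d(\log|R|)$, with the following property. Given $\lambda\in K^*$, a deterministic procedure either finds an index $j$ and a witness for $\lambda/c_j$, or changes the list. It runs in time polynomial in $\log|R|$ and the bit size of $\lambda$. The list changes at most $\log_2|R|$ times in all.
\end{lemma}

\begin{proof}
Repetitions in the list are allowed. Suppose first that $K=\F_q$. Write $K^*=G\times G'$, where every prime factor of $|G|$ divides $d$ and $|G'|$ is prime to $d$. The projections to $G,G'$, and $d$-th roots in $G'$, are computed by exponentiation. We keep an element $g\in G$, initially $1$, and use the list $1,g,\ldots,g^{d-1}$.

Let $\mu$ be the projection of $\lambda$ to $G$. Orders in $G$ are computable, since its order has only prime factors $\le d$. If the order of $\mu$ divides that of $g$, then $\mu$ is a power of $g$ because $G$ is cyclic. The algorithm of Pohlig and Hellman \cite{PH} finds the exponent, which gives $j$ and the witness. Otherwise, we combine primary components of $g$ and $\mu$ into a generator of $\langle g,\mu\rangle$ and replace $g$ by it. This at least doubles the order of $g$.

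If $K=\Q$ and $p\nmid d$, then $\gamma=1$. We apply the above procedure in $\F_p$ to the residue of $\lambda p^{-v_p(\lambda)}$, and use the list $p^ig^j$ with $0\le i,j<d$, where $g$ is lifted to $[1,p-1]$.

If $K=\Q$ and $p\mid d$, then $p^\gamma\le d^3$. The group $(\Z/p^\gamma\Z)^*$ has a cyclic subgroup of index at most two, so it has at most $2d$ classes modulo $d$-th powers. We use their representatives multiplied by $1,p,\ldots,p^{d-1}$, and find witnesses by exhaustive search.
\end{proof}

\begin{lemma}\label{lem:zero-sum}
One can find in deterministic polynomial time $w_1,\ldots,w_M\in H\cup\{0\}$, where $M=d^3$, such that $w_1\ne0$ and $w_1+\ldots+w_M=0$.
\end{lemma}

\begin{proof}
Van de Woestijne's algorithm \cite{vdW} finds a nontrivial zero of a diagonal form of degree $d$ in $d+1$ variables over a finite field, deterministically and in time polynomial in $d$ and the logarithm of the size of the field. Applied to $z_1^d+\ldots+z_{d+1}^d$, this settles the case $K=\F_q$.

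If $K=\Q$ and $p\nmid d$, lift such a zero from $\F_p$ to $\Z$, numbered so that $p\nmid z_1$. Take $w_j=z_j^d$ for $2\le j\le d+1$ and $w_1=-(w_2+\ldots+w_{d+1})$. Then $z_1$ is a witness for $w_1$. If $p\mid d$, take $w_1=1-p^\gamma$ and $w_2=\ldots=w_{p^\gamma}=1$. In each case the remaining $w_j$ are zero.
\end{proof}

\subsection{Birch rank and exponential sums}

The following three lemmas are standard, and we include the proofs to keep track of the constants.

\begin{lemma}\label{lem:count}
Suppose that $Y\subset\A^N$ is cut out over $\overline{\F}_q$ by polynomials of degree $\le e$ and has codimension at least $r$. Then $|Y\cap\F_q^N|\le e^rq^{N-r}$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is nonempty. Then $r$ general linear combinations of its equations cut out a set containing $Y$, of pure dimension $N-r$, and of degree at most $e^r$ by B\'ezout's theorem. An affine variety of pure dimension $D$ and degree $\delta$ has at most $\delta q^D$ points with coordinates in $\F_q$.
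\end{proof}

The next estimate is Weyl differencing in the manner of Birch \cite{Birch}. Fix a nontrivial additive character $\psi$ of $\F_q$.

\begin{lemma}\label{lem:Weyl}
Let $G$ be a polynomial over $\F_q$ in $N$ variables of degree $e$, where $1\le e\le d<p$ and $d\ge2$. If its leading form $g$ satisfies $\brk(g)\ge r$, then
\[
|\E_x\psi(G(x))|\le\left(\frac{d-1}{q}\right)^{r/2^{d-1}}.
\]
\end{lemma}

\begin{proof}
For $e=1$ the average is zero. Otherwise let $\tilde g$ be the polarization of $g$, and let $Y\subset(\A^N)^{e-1}$ be the set of $(v_1,\ldots,v_{e-1})$ with $\tilde g(v_1,\ldots,v_{e-1},\cdot)=0$. After $e-1$ applications of the Cauchy--Schwarz inequality, $|\E\psi(G)|^{2^{e-1}}$ is bounded by the proportion of $\F_q$-points which lie in $Y$. Since $p>e$, the cone $Y$ meets the diagonal in the locus $\nabla g=0$. Hence $Y$ has codimension at least $r$. By lemma \ref{lem:count} the proportion is at most $((e-1)/q)^r$.
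\end{proof}

\begin{lemma}\label{lem:subspace-rank}
The Birch rank of a form is at least that of its restriction to any linear subspace.
\end{lemma}

\begin{proof}
Let $W$ be the subspace. The locus $\nabla g=0$ is a cone, so its codimension is at least the codimension in $W$ of its intersection with $W$. That intersection is contained in the locus $\nabla(g|_W)=0$.
\end{proof}

\section{Proof of theorem \ref{thm:diag}}

We regard $a_1,\ldots,a_m$ as elements of $K^s$, lifting them to integer vectors if $R=\Z/p^k\Z$. Call $y\in K^m$ \emph{admissible} if its coordinates lie in $H\cup\{0\}$, and write
\[
D(y)=y_1a_1+\ldots+y_ma_m.
\]
Our goal is a nonzero admissible $y$ with $D(y)=0$. A combination of admissible vectors with disjoint supports, with coefficients in $H\cup\{0\}$, is again admissible.

Whenever the list of lemma \ref{lem:classes} changes, we restart the whole computation with the new list. This happens at most $\log_2|R|$ times, so in what follows we treat $c_1,\ldots,c_h$ as fixed.

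\subsection{Two vectors with the same value}

We follow the scheme of Ivanyos and Santha \cite{IS}. Linear dependencies are sorted by power class to build an array of relations, and an alternating sum over the array gives a collision. Put $m_1=(2s)^{h^3}$.

\begin{lemma}\label{lem:collision}
Given any $a_1,\ldots,a_{m_1}\in K^s$, one can find admissible $y,y'\in K^{m_1}$ with disjoint supports such that $y\neq0$ and $D(y)=D(y')$. The time is polynomial in $\log|R|$ and the bit size of the input.
\end{lemma}

\begin{proof}
An \emph{array of level $\ell$} is a family $(y_J)_{J\in[h]^\ell}$ of admissible vectors with pairwise disjoint supports which satisfies the following conditions.
\begin{enumerate}
\item For every position $\nu\in[\ell]$, and every choice of the indices in the other positions,
\[
\sum_{j_\nu=1}^hc_{j_\nu}D(y_{j_1,\ldots,j_\ell})=0.
\]
\item There are nonempty $S_1,\ldots,S_\ell\subset[h]$ such that $y_J\ne0$ if and only if $J\in S_1\times\ldots\times S_\ell$.
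\end{enumerate}
A coordinate vector is an array of level $0$.

Suppose we have $2^{h\ell}sh^\ell+1$ arrays of level $\ell$, supported on disjoint sets of coordinates. Some $sh^\ell+1$ of them, say $(y^b_J)_J$, have the same sets $S_1,\ldots,S_\ell$. The vectors $(D(y^b_J))_J$ lie in a space of dimension $sh^\ell$. So we can compute $\lambda_b\in K$, not all zero, with $\sum_b\lambda_bD(y_J^b)=0$ for every $J$. Discard the $b$ with $\lambda_b=0$, and write $\lambda_b=c_{j(b)}w_b$ with $w_b\in H$ for the others. Define
\[
y_{J,j}=\sum_{b:\,j(b)=j}w_by_J^b.
\]
These vectors are admissible and have disjoint supports. Condition (1) holds in the first $\ell$ positions by linearity, and in the last by the choice of the $\lambda_b$. Condition (2) holds with $S_{\ell+1}$ the set of values of $j(b)$. We have thus built an array of level $\ell+1$. The number of coordinates needed to reach level $h$ is at most
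\[
\prod_{\ell=0}^{h-1}(2^{h\ell}sh^\ell+1)\le\prod_{\ell=0}^{h-1}2s\cdot2^{2h\ell}=(2s)^h2^{h^2(h-1)}\le m_1.
\]
There are $h$ rounds of linear algebra, so bit sizes remain polynomial.

Now take an array of level $h$. Choose a nonempty $I\subset[h]$, minimal subject to the condition that $S=\bigcup_{\nu\in I}S_\nu$ has $|S|\le|I|$. Such a set exists because $[h]$ satisfies the condition. By minimality, every nonempty proper subset $I'\subset I$ has $|\bigcup_{\nu\in I'}S_\nu|>|I'|$. Together with $S\ne\emptyset$, this forces $|S|=|I|$. Hall's theorem then gives a bijection $\sigma_0:I\to S$ with $\sigma_0(\nu)\in S_\nu$ for all $\nu\in I$.

For each $\nu\notin I$ fix an index $j_\nu\in S_\nu$. For a map $\sigma:I\to S$, let $y_\sigma$ be the entry of the array with these indices outside $I$ and the indices $\sigma(\nu)$ in $I$. Let $\Phi:(K^S)^I\to K^s$ be the multi-linear map whose value on the tuple of basis vectors $(e_{\sigma(\nu)})_{\nu\in I}$ is $D(y_\sigma)$.

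Entries with an index outside $S$ in a position $\nu\in I$ are zero. Condition (1) therefore says that $\Phi$ vanishes whenever one of its arguments is the nonzero vector $c=(c_j)_{j\in S}$. The same is true of the antisymmetrization of $\Phi$. The latter is an alternating map in $|S|$ arguments on a space of dimension $|S|$, and it vanishes on a basis containing $c$, so it is zero. Hence
\[
\sum_{\pi\in\textnormal{Sym}(I)}\sgn(\pi)D(y_{\sigma_0\circ\pi})=0.
\]
Let $y$ and $y'$ be the sums of the $y_{\sigma_0\circ\pi}$ over the even and the odd permutations, respectively. We have $y\ne0$ because $y_{\sigma_0}\ne0$.
\end{proof}

\subsection{Completion of the proof}

We claim that from $m_1^\ell$ coordinates one can construct $2^\ell$ admissible vectors $y_1,\ldots,y_{2^\ell}$ with disjoint supports, with $y_1\ne0$, and with all the $D(y_j)$ equal. For $\ell=0$ take a coordinate vector. Given $m_1$ such families $(y^b_j)_j$ on disjoint sets of coordinates, apply lemma \ref{lem:collision} to their common values $D(y_1^b)$, and call the resulting vectors $v\ne0$ and $v'$. Then the $2^{\ell+1}$ vectors
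\[
\sum_bv_by_j^b\qquad\textnormal{and}\qquad\sum_bv'_by_j^b\qquad(1\le j\le2^\ell)
\]
have the required properties, which proves the claim.

Take $\ell=\lceil3\log_2d\rceil\le2d$. Since $h^3=8d^6$, we have $m_1^\ell\le m$. As $\ell$ is bounded, the construction takes polynomial time. With $w_1,\ldots,w_M$ as in lemma \ref{lem:zero-sum}, we have $M\le2^\ell$, and
\[
y=w_1y_1+\ldots+w_My_M
\]
is a nonzero admissible vector with $D(y)=(w_1+\ldots+w_M)D(y_1)=0$.

If $R=\F_q$, the witnesses for the nonzero coordinates of $y$ form the desired solution. If $R=\Z/p^k\Z$, the valuations of these coordinates are divisible by $d$, so after multiplying $y$ by a power of $p^d$ we may assume that the least of them is zero. The $d$-th roots of the coordinates then form a primitive vector $u\in\Z_p^m$ with $\sum_ia_iu_i^d=0$ exactly. Hensel's lemma computes $u$ modulo $p^k$ from the witnesses. \qed

\section{Proof of theorem \ref{thm:restrict}}

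Write $T(y)=v_0+y_1v_1+\ldots+y_tv_t$, so that the coefficients of $\ul f\circ T$ are polynomials in $(v_0,\ldots,v_t)$. We first check that they inherit the rank of $\ul f$. The diagonal substitution in the proof is the one used by Lampert, Snowden and Ziegler \cite{LSZ} for the strength of the terms of a Taylor expansion.

\begin{lemma}\label{lem:Taylor}
Suppose that $p>d$ and $\brk(\ul f)\ge1$, and let $\Lambda$ be a nonzero linear functional on $\cP_t$. Then $\Lambda(\ul f\circ T)$ is a polynomial in $(v_0,\ldots,v_t)$ of positive degree $\le d$, whose leading form has Birch rank at least $\brk(\ul f)$.
\end{lemma}

\begin{proof}
Write $\Lambda(P)=\sum_i\Lambda_i(P_i)$. Let $e$ be the largest $d_i$ with $\Lambda_i\ne0$, and let $g_i$ be the leading form of $f_i$. Our polynomial has degree at most $e$, and its part of degree $e$ is
\[
G=\sum_{i:\,d_i=e}\Lambda_i(g_i\circ T).
\]
For $c\in\F_q^{t+1}$, the substitution $v_j=c_jx$ turns $G$ into
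\[
\sum_{i:\,d_i=e}\Lambda_i\big((c_0+c_1y_1+\ldots+c_ty_t)^e\big)\,g_i(x).
\]
Take $i$ with $d_i=e$ and $\Lambda_i\ne0$. The multinomial coefficients of order $e$ are nonzero modulo $p$, so the coefficient of $g_i$ is a nonzero form of degree $e<q$ in $c$. Choose $c\neq0$ at which it does not vanish. Then $G$ restricts on a subspace to a nontrivial combination of the $g_i$ of degree $e$, and lemma \ref{lem:subspace-rank} applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:restrict}]
By orthogonality of characters,
\[
\Pr(\ul f\circ T=P)=\frac1{|\cP_t|}\sum_\Lambda\psi(-\Lambda(P))\,\E_T\psi(\Lambda(\ul f\circ T)).
\]
The term $\Lambda=0$ contributes $1$ to the sum. By lemmas \ref{lem:Taylor} and \ref{lem:Weyl} the other terms contribute at most $\eta$ in total, which proves the first part. Since $\dim\cP_{2t}\le s(2t+1)^d$, the same estimate holds, with the same $\eta$, for affine maps from any space of dimension between $0$ and $2t$.

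For the second part we may assume that $y=0$, by translating $\F_q^t$. For $x\in\F_q^n$ put
\[
\nu(x)=\Pr(\ul f\circ T=P\mid T(0)=x).
\]
This function is supported on $Z$, and the conditional distribution of $T(0)$ is proportional to it. The first part, in dimensions $0$ and $t$, gives
\[
\frac{|Z|}{q^n}\le(1+\eta)q^{-s}\qquad\textnormal{and}\qquad\E_x\nu(x)\ge\frac{1-\eta}{|\cP_t|}.
\]

Next, $\E_x\nu(x)^2$ is the probability that a random affine map $T':\F_q^t\oplus\F_q^t\to\F_q^n$ is such that $\ul f\circ T'$ restricts to $P$ on each summand. Restriction to the two summands maps $\cP_{2t}$ onto the space of pairs in $\cP_t^2$ with equal constant terms, which has $q^{-s}|\cP_t|^2$ elements. The first part in dimension $2t$ therefore gives
\[
\E_x\nu(x)^2\le(1+\eta)\frac{q^s}{|\cP_t|^2}.
\]

Let $\rho$ be the density of the conditional distribution of $T(0)$ with respect to the uniform distribution on $Z$. Combining the three estimates,
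\[
\E_{x\in Z}(\rho(x)-1)^2=\frac{|Z|}{q^n}\cdot\frac{\E\nu^2}{(\E\nu)^2}-1\le\frac{(1+\eta)^2}{(1-\eta)^2}-1\le5\eta.
\]
By the Cauchy--Schwarz inequality, the total variation distance is at most $\frac12\sqrt{5\eta}\le2\sqrt\eta$.
\end{proof}

We end with the two applications mentioned in the introduction.

\begin{corollary}\label{cor:applications}
For any $d\ge2$ there are constants $A',B'$ such that the following tasks can be performed in expected polynomial time whenever $p>d$.
\begin{enumerate}
\item Given $k$, and $s$ integer polynomials of degrees $\le d$ whose reduction modulo $p$ is a system of positive degrees and of Birch rank at least $A's^{B'}$, compute the reduction modulo $p^k$ of a common zero in $\Z_p^n$.
\item Given a system $\ul f$ of $s$ forms of degree $d$ over $\F_q$ with $\brk(\ul f)\ge A'(st)^{B'}$, and any $s$ forms $\ul g$ of degree $d$ in $t$ variables, find a linear map $L:\F_q^t\to\F_q^n$ with $\ul f\circ L=\ul g$.
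\end{enumerate}
\end{corollary}

\begin{proof}
For (1), work modulo $p$ and put $r=\lfloor A's^{B'}\rfloor$. Let $G$ be a nontrivial $\F_p$-linear combination of the polynomials. Its leading form has Birch rank at least $r$. By considering points at infinity, the locus $\nabla G=0$ has codimension at least $r$ as well. By lemma \ref{lem:count} and \eqref{eq:kappa}, the Jacobian matrix has rank less than $s$ on at most a proportion $p^{s-\kappa r}$ of $\F_p^n$. By theorem \ref{thm:restrict} with $t=0$, the zeros make up a proportion at least $p^{-s}/2$. So for large $A',B'$ at most a quarter of the zeros are singular. Theorem \ref{thm:sample} with $\varepsilon=1/4$ then finds a nonsingular zero with probability at least $1/4$, and Hensel's lemma lifts it.

For (2), the coefficients of $\ul f\circ L-\ul g$ are at most $st^d$ polynomials of degree $d$ in the entries of $L$. The proof of lemma \ref{lem:Taylor}, with $v_0$ and $c_0$ omitted, shows that this system has Birch rank at least $\brk(\ul f)$. Now apply theorem \ref{thm:sample}.
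\end{proof}

\end{document}
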